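\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ELR}{\textsc{elr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Empirical Likelihood Inference of Variance Components\\ under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variance components are often the quantities of interest in a linear mixed-effects model, but the available tests either assume Gaussian random effects or restrict the design. The empirical likelihood test of Zhang et al.\ (2022) avoids normality. It requires independent clusters, a fixed number of fixed effects and positive nuisance components. In this paper, we prove a Wilks theorem without these three restrictions. The fixed-effects design may have any dimension and any leverages, the random effects may be nested or crossed, and the variance components may lie on or near the boundary. The standardized random effects need uniformly integrable fourth powers and nondegenerate squares, and they need not be identically distributed. The only asymptotic requirement on the design is the one that is necessary for the score to be asymptotically normal with Gaussian data. For well-conditioned independent clusters, it holds whenever the variance components can be estimated consistently at all. The resulting confidence sets have asymptotically exact coverage uniformly in the parameter, and they lose no efficiency when the data are Gaussian.
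\end{abstract}

\section{Introduction}
Repeated measures on twins, patients or classrooms are commonly analyzed with linear mixed-effects models. The scientific question often concerns a single variance component, such as the additive genetic variance in a heritability study. Three features make this inference difficult. First, the component of interest and the nuisance components may be zero or nearly zero. Second, the variance of a quadratic estimator involves the fourth cumulants of the random effects, which the model leaves unspecified. Third, the random effects are seen only through residuals, which mix them together when there are many fixed effects or crossed factors.

Existing methods address some of these features at a time. \citet{zhang2022} proposed an empirical likelihood ratio (\ELR) test, in the sense of \citet{owen2001}, for independent non-Gaussian clusters. Their Theorem~2 gives a $\chi^2_1$ limit at a positive null value and a mixture limit at zero. It assumes a fixed number of fixed effects, positive nuisance components, moments of order above four and a convex hull condition. \citet{jiang1996,jiang2005} studied restricted maximum likelihood without normality, at interior parameters and with identically distributed effects within each factor. For Gaussian data, \citet{ekvall2025} obtained confidence regions that are uniformly valid near the boundary, also with crossed effects. \citet{shedden2026} extended this to intervals for one component, provided that the nuisance estimator is a root of the score lying within the information rate of the truth. \citet{kolesar2026} allow many covariates and non-Gaussian clusters, but their target is a quadratic form in the fixed effects.

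In this paper, we treat the three features together. We consider the model
\begin{equation}\label{eq:model}
y=X\beta^*+Tr,\qquad r=(r_1^T,\cdots,r_n^T)^T\in R^N,
\end{equation}
where $X$ and $T$ are known nonrandom matrices. The blocks $r_i\in R^{n_i}$ are independent, with mean zero and covariance
\[
H_i(\theta^*)=\sum_{q=1}^d\theta_q^*\Phi_{iq},\qquad \theta^*\in[0,\infty)^d,
\]
for known positive semidefinite matrices $\Phi_{iq}$. With $T=I$, this is the model of \citet{zhang2022}. It also contains every model $y=X\beta^*+\sum_qT_qb_q$ in which all effects are independent and those in $b_q$ have variance $\theta_q^*$. For that case, take $T=(T_1,\cdots,T_d)$ and let each effect be a block. Crossed factors and large groups are therefore included.

Our main result, Theorem~\ref{th:main}, is a Wilks theorem for $H_0:\theta_1^*=\theta_1^0$ in model \eqref{eq:model}. It holds over the closed parameter space under the design condition of \citet{shedden2026}, without normality and without any assumption on a nuisance estimator. The proof has two new ingredients. Section~\ref{sec:var} gives an estimator of the variance of a quadratic form that is consistent without any leverage condition. Section~\ref{sec:whole} gives a pilot estimator of the covariance that attains the information rate for every design, using only four moments. Section~\ref{sec:elr} defines the test, and Section~\ref{sec:sharp} shows what happens when the conditions fail.

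We use the following notation. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$, the Euclidean norm is $\|\cdot\|$, and $\langle A,A'\rangle=\tr(A^TA')$. We write $A\preceq A'$ when $A'-A$ is positive semidefinite. We put $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, and $U$ is a standard normal variable. Limits are taken as $n\to\infty$. The number $d$ is fixed, while the designs, parameters and distributions may all depend on $n$. The positive constants $c_0$ and $C$ do not depend on $n$ and may change from line to line.

\section{Estimation of the variance component $\theta_1^*$ and its variance}\label{sec:var}
Let the $k$ columns of $K$ be an orthonormal basis of the null space of $X^T$. Let $H(\theta)$ be block diagonal with blocks $H_i(\theta)$, and define
\[
\Sigma(\theta)=K^TTH(\theta)T^TK,\qquad \theta\in R^d.
\]
The error contrasts $K^Ty$ have mean zero and covariance $\Sigma^*=\Sigma(\theta^*)$. We assume throughout that $\Sigma^*$ is nonsingular and that $\theta\mapsto\Sigma(\theta)$ is one-to-one. Write $r_i=J_i\varepsilon_i$, where $J_i$ has full column rank and $\varepsilon_i$ has mean zero and identity covariance. We need three conditions.

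\begin{condition}\label{c:mom}
The block sizes $n_i$ are at most a constant $m$, and the variables $\|\varepsilon_i\|^4$ are uniformly integrable over $i$ and $n$.
\end{condition}
\begin{condition}\label{c:nd}
For every $i$ and every symmetric $A$, $\var(\varepsilon_i^TA\varepsilon_i)\ge c_0\|A\|_F^2$.
\end{condition}
\begin{condition}\label{c:des}
With $A(v)=\Sigma^{*-1/2}\Sigma(v)\Sigma^{*-1/2}$, we have $\rho^*=\max_{v\ne0}\|A(v)\|_2/\|A(v)\|_F\to0$.
\end{condition}

For scalar blocks, Condition~\ref{c:nd} only keeps the effects away from symmetric two-point distributions. Condition~\ref{c:des} is the condition of \citet{ekvall2025} and \citet{shedden2026}, who write $\bar a_n$ for $\rho^*$.

Our statistics depend on a positive definite $k\times k$ working covariance $W$. In this section and the next, it is chosen in advance. The following condition is removed in Section~\ref{sec:whole}.
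\begin{condition}\label{c:work}
The matrix $W$ is nonrandom, and $W^{-1/2}\Sigma^*W^{-1/2}$ has bounded condition number.
\end{condition}

Put $w=W^{-1/2}K^Ty$, and define $\Psi_q$ by $W^{-1/2}\Sigma(\theta)W^{-1/2}=\sum_q\theta_q\Psi_q$. Let $\Psi^*=\var(w)$ and $\Xi_{qq'}=\langle\Psi_q,\Psi_{q'}\rangle$. Let $\hat\Psi=\sum_q\hat\theta_q\Psi_q$ be the orthogonal projection of $ww^T$ on the span of the $\Psi_q$. Then
\[
\hat\theta_1=w^TBw,\qquad B=\sum_q(\Xi^{-1})_{1q}\Psi_q,
\]
is the minimum norm quadratic unbiased estimator of \citet{rao1971}. Let $\sigma^2=\var(\hat\theta_1)$ and $\rho=\|B\|_2/\|B\|_F$.

To express $\sigma^2$, let $\bar\theta_q=1/(d\|\Psi_q\|_2)$ and $F=W^{-1/2}K^TTH(\bar\theta)^{1/2}$. The matrix $F$ is known, and $FF^T=\sum_q\bar\theta_q\Psi_q\preceq I$. We have $w=F\xi$, where $\xi$ has the independent blocks $\xi_i=H_i(\bar\theta)^{-1/2}r_i$, with a Moore--Penrose inverse if needed. Let $\cI_i$ be the set of coordinates of block $i$, and let $\tilde B=F^TBF$. Then
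\begin{equation}\label{eq:sigma}
\sigma^2=2\tr\{(B\Psi^*)^2\}+\sum_{i=1}^n\sum_{a,b,c,j\in\cI_i}\tilde B_{ac}\tilde B_{bj}\kappa_{abcj},
\end{equation}
where $\kappa_{abcj}$ are the fourth cumulants of $\xi$. They differ between blocks and need not be identified individually.

Let $f_a$ be the columns of $F$, and let $\cP$ be the set of ordered pairs $(a,b)$ that lie in a common block, with $a=b$ allowed. Define matrices indexed by $\cP$,
\[
G_{(a,b),(c,j)}=(f_a^Tf_c)(f_b^Tf_j),\qquad \Omega=(G+\rho I)^{-1}.
\]
For linear forms $x_1,\cdots,x_4$ in $w$, let $s_{12},s_{13},\cdots$ be their covariances computed as if $\var(w)=\Psi$. Their Wick product is
\[
[x_1x_2x_3x_4]_\Psi=x_1x_2x_3x_4-\sum s_{12}x_3x_4+\sum s_{12}s_{34},
\]
where the sums have the six and the three distinct terms of these types. When $\Psi=\Psi^*$, its mean is the fourth cumulant. With $u=F^Tw$ and $u'=F^TBw$, we propose
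\begin{equation}\label{eq:sigmahat}
\hat\sigma^2=2\tr\{(B\hat\Psi)^2\}+\sum_{(a,b)\in\cP}\sum_{(c,j)\in\cP}\Omega_{(a,b),(c,j)}\,[u_au_bu'_cu'_j]_{\hat\Psi}.
\end{equation}

\begin{theorem}\label{th:var}
Under Conditions \ref{c:mom}--\ref{c:work}, $\hat\sigma^2/\sigma^2\to1$ in probability and $(\hat\theta_1-\theta_1^*)/\sigma\to U$ in distribution.
\end{theorem}

In linear regression, $G$ is the Hadamard square of the residual projection. Inverting it to estimate individual variances goes back to \citet{hartley1969}. \citet{cattaneo2018} justify the inversion when the leverages stay below $1/2$, and \citet{kolesar2026} discuss its clustered version, which may fail to exist. Theorem~\ref{th:var} needs no assumption on $G$. The reason is that only the weighted sum in \eqref{eq:sigma} has to be estimated. For this sum, the relative bias caused by the ridge term is $O(\rho^{1/2})$ whatever the spectrum of $G$.

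\section{\ELR~test for $\theta_1^*$ with a given working covariance}\label{sec:elr}
Residuals from different clusters can be strongly dependent when $X$ is large. We therefore place the empirical likelihood weights on contrasts. Fix a spectral decomposition $B=\sum_{s=1}^k\mu_sv_sv_s^T$, and define
\[
z_s=v_s^Tw,\qquad \hat M_s=\mu_s(z_s^2-v_s^T\hat\Psi v_s),\qquad \hat Z_s(\theta_1)=\hat M_s+(\hat\theta_1-\theta_1)/k.
\]
Since $\sum_s\hat M_s=\langle B,ww^T-\hat\Psi\rangle=0$, we have $\sum_s\hat Z_s(\theta_1)=\hat\theta_1-\theta_1$. The values $k\hat Z_s(0)$ play the role of the pseudo-values of \citet{jing2009}. Let
\[
L(\theta_1)=\max\Big\{\prod_{s=1}^kp_s:\ p_s\ge0,\ \sum_sp_s=1,\ \sum_sp_s\hat Z_s(\theta_1)=0\Big\},
\]
with $L(\theta_1)=0$ if no weights are feasible. As in \citet{zhang2022}, we rescale the likelihood ratio:
\[
\ELR(\theta_1^0)=\frac{L(\theta_1^0)}{\max_{\theta_1\ge0}L(\theta_1)},\qquad
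\Lambda(\theta_1^0)=\frac{\sum_s\hat M_s^2}{\hat\sigma^2}\{-2\log\ELR(\theta_1^0)\}.
\]
The statistic may be defined arbitrarily when $\hat\sigma^2\le0$ or the denominator of $\ELR$ vanishes. Under the conditions below, these events have probability tending to zero. For $0<\alpha<1/2$ and $h\in[0,\infty]$, let $c_\alpha(h)$ be the upper $\alpha$ quantile of $U^2-(U+h)_-^2$.

\begin{theorem}\label{th:fixed}
Assume Conditions \ref{c:mom}--\ref{c:work}.
\begin{enumerate}
\item[(i)] If $\theta_1^0/\sigma\to h\in[0,\infty]$ and $(\theta_1^*-\theta_1^0)/\sigma\to\delta\in R$, then
\[
\Lambda(\theta_1^0)\to(U+\delta)^2-(U+\delta+h)_-^2\quad\text{in distribution}.
\]
In particular, the null limit is $U_+^2$ when $\theta_1^0=0$ and $\chi_1^2$ when $\theta_1^0/\sigma\to\infty$.
\item[(ii)] The set $\{\theta_1\ge0:\Lambda(\theta_1)\le c_\alpha(\theta_1/\hat\sigma)\}$ contains $\theta_1^*$ with probability tending to $1-\alpha$.
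\end{enumerate}
\end{theorem}

The theorem applies along arbitrary sequences of parameters and distributions. Hence the convergence in (ii) is uniform over any class on which the conditions hold uniformly. The family of limits indexed by $h$ is known from parametric likelihood ratios \citep[Proposition~1]{ekvall2025}, and the calibration in (ii) is that of \citet{feldman1998}. The statistic also has an asymptotically equivalent form that requires no optimization.

\begin{lemma}\label{lem:equiv}
Under the assumptions of Theorem~\ref{th:fixed}(i),
\[
\Lambda(\theta_1^0)=\{(\hat\theta_1-\theta_1^0)^2-(\hat\theta_1)_-^2\}/\hat\sigma^2+o_p(1).
\]
\end{lemma}

\section{\ELR~test for $\theta_1^*$ over the whole parameter space}\label{sec:whole}
With large groups or crossed factors, no single $W$ satisfies Condition~\ref{c:work} both when a component is zero and when it is positive. We now select $W$ from the data by pairwise tests, following \citet{lecam1973} and \citet{birge2006}.

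Let $\cC$ be the set of nonsingular matrices $\Sigma(\theta)$ with $\theta\in[0,\infty)^d$. For $W,W'\in\cC$, let $s_1,\cdots,s_k$ be the eigenvalues of $W^{-1}W'$, and define the symmetric discrepancy
\[
D(W,W')=\Big\{\sum_{j=1}^k\Big(\frac{s_j-1}{s_j+1}\Big)^2\Big\}^{1/2}.
\]
Fix a maximal set $\cN\subset\cC$ in which any two points have $D\ge1/4$. It has no accumulation point in $\cC$, so it can be enumerated. By maximality, some $\Sigma^\circ\in\cN$ satisfies $D(\Sigma^\circ,\Sigma^*)<1/4$.

Let $\ell(W)=\log\det W+y^TKW^{-1}K^Ty$. We say that $W'$ \emph{defeats} $W$ if
\[
\ell\{(W+2W')/3\}\le\ell\{(2W+W')/3\}.
\]
In any pair, at least one point defeats the other. Put
\[
\pi(W)=\sup\{D(W,W'):W'\in\cN\text{ defeats }W\},
\]
and let $\hat W$ be the first point of $\cN$ with $\pi(\hat W)<\inf_{\cN}\pi+1$.

\begin{proposition}\label{prop:pilot}
Suppose that $E\|\varepsilon_i\|^4\le C_1$ for all $i$. Then $P\{D(\hat W,\Sigma^\circ)>t+1\}\le C/t^2$ for all $t\ge1$, where $C$ depends only on $C_1$ and $d$.
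\end{proposition}

This bound holds in finite samples for every design. It does not follow from the usual union bound over $\cN$, because four moments give each test only a polynomially small error probability. The proof instead covers each ball of $\cC$ by a number of matrix brackets that does not depend on the radius or the design.

Let $\sigma_*^2$ be the variance of the oracle estimator, that is, of $\hat\theta_1$ computed with $W=\Sigma^*$.

\begin{theorem}\label{th:main}
Assume only Conditions \ref{c:mom}--\ref{c:des}, and compute $\hat\theta_1$, $\hat\sigma^2$ and $\Lambda$ with $W=\hat W$. Then the conclusions of Theorem~\ref{th:var}, Theorem~\ref{th:fixed} and Lemma~\ref{lem:equiv} hold with $\sigma$ replaced by $\sigma_*$. For Gaussian data, $\sigma_*^2$ is the Cram\'er--Rao bound for $\theta_1$ in the restricted likelihood.
\end{theorem}

\section{Examples and necessity of the conditions}\label{sec:sharp}
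\subsection{Independent clusters}\label{sec:clusters}
Let $T=I$ and $W=I$, and suppose that $\|\Phi_{iq}\|_2\le C$ and $c_0I\preceq H_i(\theta^*)\preceq CI$. Condition~\ref{c:work} then holds. Condition~\ref{c:mom} follows from the moment assumption $E\|r_i\|^{4+\gamma}\le C$ of \citet{zhang2022}. Condition~\ref{c:nd} holds if $r_i$ contains an independent noise vector with independent entries $e$ such that $\var(e)\ge c_0$ and $\var(e^2)\ge c_0$, as is seen by conditioning on the noise. All other components may be zero. Since $\|\Sigma(v)\|_2\le C\|v\|$ and $\|\Sigma(v)\|_F^2=v^T\Xi v$, Condition~\ref{c:des} follows from
\begin{equation}\label{eq:info}
\lambda_{\min}(\Xi)\to\infty.
\end{equation}
Let $p$ be the rank of $X$. We have $\|\Sigma(v)\|_F^2\ge\|H(v)\|_F^2-2p\|H(v)\|_2^2$. If $\|H(v)\|_F^2\ge c_0n\|v\|^2$, then \eqref{eq:info} holds for every $X$ with $p$ at most a small multiple of $n$. In fact $p/N$ may tend to one: when $d=1$ and $\Phi_{i1}=I$, \eqref{eq:info} only says that $N-p\to\infty$.

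The statistic of \citet{zhang2022} is not valid in this range. Take $n_i=2$, $\Phi_{i1}=\mathbf 1\mathbf 1^T$, $\Phi_{i2}=I$, $\theta^*=(0,1)^T$ and Gaussian data. Give each of the first $p$ pairs its own covariate $(1,-1)^T$. In the closed form of their Lemma~3, their statistic for $\theta_1^*=0$ is $(\sum_i\hat r_{i1}\hat r_{i2})_+^2/\sum_i(\hat r_{i1}\hat r_{i2})^2$, where $\hat r$ is the least-squares residual. The products are independent. They have mean $1/2$ for $i\le p$, and mean zero and variance one for $i>p$. If $p/n^{1/2}\to\gamma>0$, the limit is therefore $(U+\gamma/2)_+^2$ rather than $U_+^2$.

\subsection{Crossed factors}
Consider an $a\times b$ layout with an intercept, random row effects, random column effects and noise. The matrices $\Sigma(v)$ share three eigenspaces, of dimensions $a-1$, $b-1$ and $(a-1)(b-1)$. Hence $\rho^*\le\{\min(a,b)-1\}^{-1/2}$. As $\min(a,b)\to\infty$, Theorem~\ref{th:main} applies uniformly over all $\theta^*$ with positive noise variance.

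\subsection{Necessity}
\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For Gaussian data and $W=\Sigma^*$, Condition~\ref{c:des} is necessary for every sequence of standardized linear combinations of $\hat\theta$ to converge in distribution to $U$.
\item[(ii)] In the setting of Section~\ref{sec:clusters}, suppose that \eqref{eq:info} fails. Then, even for Gaussian data, no estimator of $\theta$ is consistent uniformly over $\beta$ and over a fixed neighborhood of $\theta^*$ in $[0,\infty)^d$.
\item[(iii)] If uniform integrability in Condition~\ref{c:mom} is weakened to bounded fourth moments, the limiting type 1 error of the test can be arbitrarily close to one.
\end{enumerate}
\end{proposition}

\section{Discussion}
We have shown that empirical likelihood inference on a variance component is valid for non-Gaussian data under the same design condition as in the Gaussian theory. For well-conditioned clusters, \eqref{eq:info} is both sufficient for the Wilks theorem and necessary for consistent estimation.

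The results have several limits. They are asymptotic, and we report no simulations. The test of Section~\ref{sec:elr} needs a spectral decomposition and a linear system of dimension $\sum_in_i^2$. The selection rule of Section~\ref{sec:whole} is a theoretical construction for which we have no fast algorithm. Condition~\ref{c:nd} asks for nondegeneracy in all directions, whereas \citet{zhang2022} implicitly need it in only one. Large groups are covered only when they are built from independent blocks of bounded size. Finally, we do not treat covariance parameters, which \citet{shedden2026} allow, or the global test over a sequence of responses of \citet{zhang2022}.

\section*{APPENDIX}
\appendix
\renewcommand{\thetheorem}{A\arabic{theorem}}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section{Proofs and complements}

\subsection{Preliminaries}
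For a symmetric matrix $A'$ with blocks $A'_{ij}$, independence gives
\[
\var(\varepsilon^TA'\varepsilon)=\sum_i\var(\varepsilon_i^TA'_{ii}\varepsilon_i)+2\sum_{i\ne j}\|A'_{ij}\|_F^2.
\]
Since $w$ is a linear function of $\varepsilon$, it follows that for any nonrandom $W$ and symmetric $A$,
\begin{equation}\label{eq:qf}
c_0\|\Psi^{*1/2}A\Psi^{*1/2}\|_F^2\le\var(w^TAw)\le C\|\Psi^{*1/2}A\Psi^{*1/2}\|_F^2.
\end{equation}
The lower bound uses Condition~\ref{c:nd}. The upper bound uses only $E\|\varepsilon_i\|^4\le C$.

Until the end of Section~\ref{app:elr}, we assume Conditions \ref{c:mom}--\ref{c:work}. The statistics do not change when $W$ is multiplied by a constant, so we assume $c_0I\preceq\Psi^*\preceq CI$. By changing the unit of $\theta_1$, we also assume $\|B\|_F=1$. Then $c_0\le\sigma^2\le C$. Since $B$ is in the span of the $\Psi_q$, we have $\|B\|_2=\rho\le C\rho^*\to0$, and hence $k\ge\rho^{-2}\to\infty$. Applying \eqref{eq:qf} to an orthonormal basis of this span gives
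\begin{equation}\label{eq:psihat}
\|\hat\Psi-\Psi^*\|_F=O_p(1).
\end{equation}
Because $\theta_q^*\|\Psi_q\|_2\le\|\Psi^*\|_2$, we have $H_i(\theta^*)\preceq CH_i(\bar\theta)$, so that $\|\xi_i\|\le C\|\varepsilon_i\|$. Therefore
\[
\epsilon(\tau)=\sup_{n,i}E\{(1+\|\xi_i\|^4)I(\|\xi_i\|>\tau)\}\to0\quad\text{as }\tau\to\infty.
\]
For any vector $\zeta$ with independent centered blocks, expanding the fourth power gives
\begin{equation}\label{eq:four}
E(x^T\zeta)^4\le4\|x\|^4\max_iE\|\zeta_i\|^4.
\end{equation}

Let $Q=\var(\xi)$. The Wick products $[\xi_a\xi_b\cdots]$ with respect to $Q$ are the derivatives at $x=0$ of $\exp(x^T\xi-x^TQx/2)$. Since $Q$ is block diagonal, they factor over blocks. Let $\cT$ be the set of ordered triples $(a,b,c)$ that lie in a common block.

\begin{lemma}\label{lem:conc}
Let $(\Gamma_{abcj})$ be a nonrandom symmetric array, and let $\Gamma_{abc\cdot}\in R^N$ be the vector indexed by $j$. Suppose that
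\[
\text{\rm(a)}\ \ \|\Gamma\|_F\to0,\qquad
\text{\rm(b)}\ \sum_{\cT}\|\Gamma_{abc\cdot}\|\le C,\qquad
\text{\rm(c)}\ \sup_{\|x\|\le1}\sum_{\cT}|\Gamma_{abc\cdot}^Tx|\to0.
\]
Then $Y=\sum\Gamma_{abcj}[\xi_a\xi_b\xi_c\xi_j]$ satisfies $E|Y-EY|\to0$, and $EY=\sum_i\sum_{a,b,c,j\in\cI_i}\Gamma_{abcj}\kappa_{abcj}$.
\end{lemma}
\begin{proof}
Put $\gamma_i=\sum_{a,b,c\in\cI_i}\|\Gamma_{abc\cdot}\|$. Then $\sum_i\gamma_i\le C$ and $\sum_i\gamma_i^2\le m^3\|\Gamma\|_F^2$. We group the terms of $Y$ by the largest number of indices in one block.

\emph{At most two.} Each term is a product of independent centered factors $\xi_a$ or $\xi_a\xi_b-Q_{ab}$, which have bounded variance. Terms that involve different sets of blocks are uncorrelated, and each set of blocks carries at most $(4m)^4$ terms. This part has mean zero and variance at most $C\|\Gamma\|_F^2$.

\emph{Three.} This part is $4\sum_i\zeta_i^T\xi$ and has mean zero. Here $\zeta_i\in R^N$ has $j$th coordinate $\sum_{a,b,c\in\cI_i}\Gamma_{abcj}[\xi_a\xi_b\xi_c]$ for $j\notin\cI_i$, and it vanishes on $\cI_i$. It is a function of $\xi_i$ with $\|\zeta_i\|\le C\gamma_i(1+\|\xi_i\|^3)$. Write $\zeta_i=E\zeta_i+\zeta_i'+\zeta_i''$, where $\zeta_i'$ and $\zeta_i''$ are the centered versions of $\zeta_iI(\|\xi_i\|\le\tau)$ and $\zeta_iI(\|\xi_i\|>\tau)$.

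Conditioning on $\xi_i$ gives $E|\zeta_i''^T\xi|\le CE\|\zeta_i''\|\le C\gamma_i\epsilon(\tau)$. In $\sum_i\zeta_i'^T\xi$, terms that involve different pairs of blocks are uncorrelated, so its variance is at most $C_\tau\sum_i\gamma_i^2$. Finally, let $x$ be a unit vector with blocks $x_i$. Then
\[
\Big|x^T\sum_iE\zeta_i\Big|\le C\sum_{\cT}|\Gamma_{abc\cdot}^Tx|+C\sum_i\gamma_i\|x_i\|,
\]
which tends to zero uniformly in $x$ by (c) and (a). Hence $\var\{(\sum_iE\zeta_i)^T\xi\}\to0$.

\emph{Four.} This part is a sum of independent variables $Y_i$ with $|Y_i|\le C\gamma_i(1+\|\xi_i\|^4)$, and it has the stated mean. The same truncation gives $E|\sum_i(Y_i-EY_i)|\le C_\tau\|\Gamma\|_F+C\epsilon(\tau)$.

We conclude by letting $n\to\infty$ and then $\tau\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:var}}
\emph{Step 1: the ridge operator.} Let $\cU$ be the matrix with columns $f_a\otimes f_b$, $(a,b)\in\cP$, so that $G=\cU^T\cU$. Put $\cS=\cU\cU^T$ and $\Pi=\cU\Omega\cU^T=\cS(\cS+\rho I)^{-1}$. The spectral decomposition of $\cS$ gives
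\begin{equation}\label{eq:ridge}
\|\Pi\|_2\le1,\qquad \Pi\cS\Pi\preceq\cS,\qquad \Pi^2\preceq\cS/\rho,\qquad \|(I-\Pi)\cU\|_2\le\rho^{1/2}.
\end{equation}
For positive semidefinite $A$ and $A'$, the bound $FF^T\preceq I$ gives
\begin{equation}\label{eq:trace}
\tr\{\cS(A\otimes A')\}=\sum_{\cP}(f_a^TAf_a)(f_b^TA'f_b)\le m\min\{\tr(A)\|A'\|_2,\ \|A\|_2\tr(A')\}.
\end{equation}
Define the multilinear form
\[
\Gamma^0(x_1,x_2,x_3,x_4)=(x_1\otimes x_2)^T\Pi(Bx_3\otimes Bx_4).
\]
Let $\bar\Gamma$ be its symmetrization, and put $\Gamma_{abcj}=\bar\Gamma(f_a,f_b,f_c,f_j)$. Regarding $\bar\Gamma$ also as a bilinear form in symmetric matrices, the double sum in \eqref{eq:sigmahat} is $Y(\hat\Psi)$, where
\[
Y(\Psi)=\bar\Gamma(ww^T,ww^T)-6\bar\Gamma(\Psi,ww^T)+3\bar\Gamma(\Psi,\Psi).
\]
Moreover, $Y(\Psi^*)=\sum\Gamma_{abcj}[\xi_a\xi_b\xi_c\xi_j]$.

\emph{Step 2: concentration.} We verify the assumptions of Lemma~\ref{lem:conc}. By \eqref{eq:ridge} and \eqref{eq:trace},
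\begin{equation}\label{eq:hs}
\|\Gamma\|_F^2\le\|\bar\Gamma\|_F^2\le\tr\{\Pi^2(B^2\otimes B^2)\}\le m\rho,
\end{equation}
which is (a). Put $\nu_a=\|Bf_a\|$, so that $\nu_a\le\rho$ and $\sum_a\nu_a^2\le1$. Since $\cP$ is symmetric, $\Gamma^0(x_1,x_2,x_3,x_4)=\Gamma^0(x_2,x_1,x_4,x_3)$. Since also $\cT$ is invariant under permutations and $\|F\|_2\le1$, it suffices to prove (b) and (c) for the two linear forms $\Gamma^0(f_a,f_b,f_c,x)$ and $\Gamma^0(x,f_a,f_b,f_c)$ in $x\in R^k$, $\|x\|\le1$.

For the first form, define matrices $P_{ab}$ by $x_1^TP_{ab}x_2=(x_1\otimes x_2)^T\Pi(f_a\otimes f_b)$. For any $A$ with $k$ rows,
\[
\sum_{\cP}\|P_{ab}A\|_F^2=\tr\{\Pi\cS\Pi(I\otimes AA^T)\}\le m\|A\|_F^2.
\]
We have
\[
|\Gamma^0(f_a,f_b,f_c,x)|=|(Bf_c)^TP_{ab}Bx|\le\nu_c\|P_{ab}Bx\|\le\nu_c\|P_{ab}B\|_F.
\]
By the Cauchy--Schwarz inequality, $\sum_{\cT}\nu_c\|P_{ab}B\|_F\le m^2$, which gives (b). Likewise $\sum_{\cT}\nu_c\|P_{ab}Bx\|\le m^2\|Bx\|\le m^2\rho$, which gives (c).

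For the second form,
\[
|\Gamma^0(x,f_a,f_b,f_c)|\le\|\Pi(x\otimes f_a)\|\,\nu_b\nu_c\le\nu_b\nu_c.
\]
Since $\sum_{\cT}\nu_b\nu_c\le m^2$, this gives (b). Also,
\[
\sum_a\|\Pi(x\otimes f_a)\|^2\le\tr\{\Pi^2(xx^T\otimes I)\}\le m/\rho,\qquad \sum_{\cP}\nu_b^2\nu_c^2\le m\rho^2.
\]
The Cauchy--Schwarz inequality bounds the sum in (c) by $m^{5/2}\rho^{1/2}$. Hence $Y(\Psi^*)-EY(\Psi^*)=o_p(1)$.

\emph{Step 3: bias.} For $a,b,c,j\in\cI_i$, the last bound in \eqref{eq:ridge} gives
\[
|\Gamma^0(f_a,f_b,f_c,f_j)-\tilde B_{ac}\tilde B_{bj}|
=|(f_a\otimes f_b)^T(I-\Pi)(Bf_c\otimes Bf_j)|\le\rho^{1/2}\nu_c\nu_j.
\]
These bounds sum to at most $m^3\rho^{1/2}$. The cumulants are bounded and symmetric in their indices. Therefore $EY(\Psi^*)$ differs from the second term of \eqref{eq:sigma} by $O(\rho^{1/2})$.

\emph{Step 4: estimation of $\Psi^*$.} With $\Delta=\hat\Psi-\Psi^*$,
\[
Y(\hat\Psi)-Y(\Psi^*)=-6\bar\Gamma(\Delta,ww^T-\Psi^*)+3\bar\Gamma(\Delta,\Delta).
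\]
Expand $\Delta$ in an orthonormal basis $E_1,\cdots,E_d$ of the span of the $\Psi_q$. The coefficients are $O_p(1)$ by \eqref{eq:psihat}. By \eqref{eq:qf}, each $\bar\Gamma(E_l,ww^T-\Psi^*)$ is centered with variance at most $C\|\bar\Gamma\|_F^2$. So the difference is $O_p(\rho^{1/2})$ by \eqref{eq:hs}. Finally,
\[
|\tr\{(B\hat\Psi)^2\}-\tr\{(B\Psi^*)^2\}|\le2\|B\Delta\|_F\|B\Psi^*\|_F+\|B\Delta\|_F^2=O_p(\rho).
\]
This proves $\hat\sigma^2-\sigma^2=o_p(1)$.

\emph{Step 5: normality.} Results of this type are classical \citep{dejong1987,jiang1996}, and we give a short proof for our conditions. Let $\tilde B_{ij}$ now denote the blocks of $\tilde B$, and put $\omega_i=\sum_j\|\tilde B_{ij}\|_F^2$. Then $\sum_i\omega_i\le1$ and $\omega_i\le m\rho^2$. We have
\[
\hat\theta_1-\theta_1^*=\sum_i\eta_i+\sum_{i\ne j}\xi_i^T\tilde B_{ij}\xi_j,\qquad \eta_i=\xi_i^T\tilde B_{ii}\xi_i-E(\xi_i^T\tilde B_{ii}\xi_i).
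\]
Replace the vectors $(\eta_i,\xi_i)$ one at a time by independent centered Gaussian vectors with the same covariance. The $i$th vector enters through $\eta_i+2\xi_i^Ts_i$, where $s_i$ depends only on the other vectors and $E\|s_i\|^4\le C\omega_i^2$ by \eqref{eq:four}. The first two conditional moments of this term are preserved. By Taylor's theorem, the characteristic function at a fixed argument changes in total by at most
\[
C\sum_i\big\{E\min(\eta_i^2,|\eta_i|^3)+\omega_i^{3/2}\big\}.
\]
Since $|\eta_i|\le C\omega_i^{1/2}(1+\|\xi_i\|^2)$, this is at most $C_\tau\rho+C\epsilon(\tau)$ for every $\tau$, and so it tends to zero.

After a rotation, the Gaussian version is $\sum_l\{b_lg_l+a_l(g_l^2-1)\}$, with independent standard normal $g_l$. It has variance $\sigma^2$, and $\max_l|a_l|\le C\rho$. The logarithm of its characteristic function at $t$ is
\[
-\sum_l\Big\{\tfrac12\log(1-2\mathrm ita_l)+\mathrm ita_l+\frac{t^2b_l^2}{2(1-2\mathrm ita_l)}\Big\}=-\frac{t^2\sigma^2}{2}+O(\rho).
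\]
As $c_0\le\sigma^2\le C$, the proof is complete. \qed

\subsection{Proofs of Lemma \ref{lem:equiv} and Theorem \ref{th:fixed}}\label{app:elr}
\begin{lemma}\label{lem:pseudo}
We have $\max_s|\hat M_s|=o_p(1)$ and $c_0+o_p(1)\le\sum_s\hat M_s^2\le C+o_p(1)$.
\end{lemma}
\begin{proof}
Let $h_s=Ez_s^2$ and $M_s=\mu_s(z_s^2-h_s)$. By \eqref{eq:psihat}, $\sum_s(\hat M_s-M_s)^2\le\rho^2\|\hat\Psi-\Psi^*\|_F^2=o_p(1)$. So it suffices to treat the $M_s$. Write $z_s=x_s^T\xi$ with $x_s=F^Tv_s$. We have
\[
\sum_sM_s^2=\sum_s\mu_s^2[z_s^4]_{\Psi^*}+4\sum_s\mu_s^2h_s(z_s^2-h_s)+2\sum_s\mu_s^2h_s^2.
\]
The middle sum has variance at most $C\sum_s\mu_s^4\le C\rho^2$ by \eqref{eq:qf}. The first sum has the form in Lemma~\ref{lem:conc} with $\Gamma=\sum_s\mu_s^2x_s^{\otimes4}$. Here $\|\Gamma\|_F^2\le\sum_s\mu_s^4\le\rho^2$. Since $\|x_s\|\le1$, we have $\sum_{\cT}|x_{sa}x_{sb}x_{sc}|\le m^2$. Thus the sum in (b) is at most $m^2$, and the sum in (c) is at most $m^2\sum_s\mu_s^2|v_s^TFx|\le m^2\rho$. Consequently,
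\[
\sum_sM_s^2=\sum_s\mu_s^2\var(z_s^2)+o_p(1),
\]
and $c_0\le\var(z_s^2)\le C$ by \eqref{eq:qf}.

For the maximum, write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'$ is the centered version of $\xi_iI(\|\xi_i\|\le\tau)$. Then $E(x_s^T\xi')^8\le C_\tau$, and $E(x_s^T\xi'')^4\le C\epsilon(\tau)$ by \eqref{eq:four}. For $\eta>0$, Markov's inequality gives
\[
P\big(\max_s|\mu_s|z_s^2>4\eta\big)\le\sum_s\{C_\tau\mu_s^4\eta^{-4}+C\epsilon(\tau)\mu_s^2\eta^{-2}\}\le C_\tau\rho^2\eta^{-4}+C\epsilon(\tau)\eta^{-2}.
\]
Let $n\to\infty$ and then $\tau\to\infty$, and note that $|\mu_s|h_s\le C\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equiv}]
Let $\theta_1$ be a possibly random value such that $x=\hat\theta_1-\theta_1=O_p(1)$, and write $\hat Z_s=\hat Z_s(\theta_1)$. Then $\sum_s\hat Z_s=x$. By Lemma~\ref{lem:pseudo}, $\max_s|\hat Z_s|=o_p(1)$, and $\hat\nu=\sum_s\hat Z_s^2=\sum_s\hat M_s^2+x^2/k$ is at least $c_0+o_p(1)$. Uniformly over $|\lambda|\le4|x|/\hat\nu$,
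\[
\sum_s\log(1+\lambda\hat Z_s)=\lambda x-\tfrac12\lambda^2\hat\nu\{1+o_p(1)\}.
\]
If $x\ne0$, this concave function is negative at both endpoints with probability tending to one. It then has an interior maximizer $\hat\lambda$. The weights $p_s=1/\{k(1+\hat\lambda\hat Z_s)\}$ are feasible and satisfy the Lagrange conditions, so they are optimal. Therefore
\begin{equation}\label{eq:expand}
-2\log\{k^kL(\theta_1)\}=x^2\Big/\sum_s\hat M_s^2+o_p(1),
\end{equation}
which also holds when $x=0$.

Mixing feasible weights with the uniform weights moves $\theta_1$ toward $\hat\theta_1$ and does not decrease $\prod_sp_s$. Hence $\max_{\theta_1\ge0}L(\theta_1)=L\{(\hat\theta_1)_+\}$. By Theorem~\ref{th:var}, $(\hat\theta_1)_-\le|\hat\theta_1-\theta_1^0|=O_p(1)$. Apply \eqref{eq:expand} at $\theta_1^0$ and at $(\hat\theta_1)_+$, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
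The map $(x,h)\mapsto x^2-(x+h)_-^2$ is continuous on $R\times[0,\infty]$. Part (i) thus follows from Lemma~\ref{lem:equiv} and Theorem~\ref{th:var}.

For (ii), it suffices to consider subsequences along which $\theta_1^*/\sigma\to h\in[0,\infty]$. For $x>0$,
\[
P\{U^2-(U+h)_-^2\le x\}=P(-l\le U\le x^{1/2}),
\]
where $l=x^{1/2}$ if $x\le h^2$ and $l=(x+h^2)/(2h)$ otherwise, with $l=\infty$ when $h=0$. This probability is continuous in $(x,h)$ and strictly increasing in $x$. Its limit as $x\downarrow0$ is at most $1/2$. Hence $c_\alpha$ is positive and continuous on $[0,\infty]$, and (ii) follows from (i) with $\delta=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pilot}}
The discrepancy $D$ and the relation of defeat are invariant under a nonsingular linear transformation of $K^Ty$. We therefore standardize by $W=\Sigma^\circ$, so that $\Sigma^\circ$ becomes $I$. Since $D(I,\Psi^*)<1/4$, the eigenvalues of $\Psi^*$ lie in $(3/5,5/3)$, and $\|\Psi^*-I\|_F\le1$. By \eqref{eq:qf}, the linear functional $J(A)=w^TAw-\tr A$ satisfies
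\begin{equation}\label{eq:J}
EJ(A)^2\le C\|A\|_F^2\quad\text{for all symmetric }A.
\end{equation}

\begin{lemma}\label{lem:max}
Let $a\in\{1/3,2/3\}$ and $W_S=aI+(1-a)S$. For $\eta\in(0,1)$ and $t\ge1$,
\[
P\Big\{\sup_{S\in\cC:\,D(I,S)\le t}|J(W_S^{-1}-I)|>C\eta t^2\Big\}\le C_\eta/t^2,
\]
where $C$ does not depend on $\eta$.
\end{lemma}
\begin{proof}
Write $(1-a)S=\sum_q\theta_q\Psi_q$ with $\theta\ge0$. We may restrict $\theta$ to a bounded set, because no constant below depends on that set.

\emph{Step 1: splitting the spectrum.} Let $R=\lfloor4t^2\rfloor$. If $D(I,S)\le t$, then $S$ has at most $R$ eigenvalues above $3$, and the other eigenvalues satisfy $\sum(s_j-1)^2\le16t^2$. Write $\Psi_q=\Psi_q'+\Psi_q''$, where $\Psi_q'$ is the part of the spectral decomposition given by the $R$ largest eigenvalues, or $\Psi_q'=\Psi_q$ if $k\le R$. Since $\theta_q\Psi_q\preceq S$, we have $\|\theta_q\Psi_q''\|_2\le3$. Put
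\[
W_S=V+\Psi'(\theta),\qquad V=aI+\sum_q\theta_q\Psi_q'',\qquad \Psi'(\theta)=\sum_q\theta_q\Psi_q'.
\]
Then $I/3\preceq V\preceq(1+3d)I$. Also, $V-I=(1-a)(S-I)-\Psi'(\theta)$ is the sum of a matrix of rank at most $(d+1)R$ and a matrix of Frobenius norm at most $4t$. Therefore
\[
\|V-I\|_F^2\le(d+1)R\|V-I\|_2^2+16t^2\le Ct^2.
\]

\emph{Step 2: cells for $V$.} Give the span of the $\Psi_q''$ the norm $\max(\|\cdot\|_2,\|\cdot\|_F/t)$. By Auerbach's lemma, it has a basis of at most $d$ matrices $E_l$ of norm one in which every coordinate is bounded by the norm. The differences of the matrices $V$ have norm at most $C$. So these matrices can be split into at most $C_\eta$ cells, on each of which
\[
V=V_0+\Delta,\qquad \Delta=\sum_l\delta_lE_l,\qquad |\delta_l|\le\eta,
\]
for a fixed member $V_0$ of the cell.

\emph{Step 3: cells for $\theta$.} Fix $V_0$, and for $\theta\ge0$ define
\[
g_q(\theta)=\tr[\{V_0+\Psi'(\theta)\}^{-1}\theta_q\Psi_q']\in[0,R].
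\]
Split the values of $\theta$ into at most $C_\eta$ cells on which each $g_q$ varies by at most $\eta R$. Let $\theta^-$ and $\theta^+$ be the coordinatewise infimum and supremum of a cell. The function $g_q$ is continuous, and it is nonincreasing in $\theta_{q'}$ for every $q'\ne q$. Taking points of the cell whose $q$th coordinate tends to $\theta_q^+$ shows that $g_q(\theta^+)$ is at most the supremum of $g_q$ over the cell. Likewise, $g_q(\theta^-)$ is at least the infimum.

Put $A_\pm=\{V_0+\Psi'(\theta^\pm)\}^{-1}$, so that $0\preceq A_+\preceq A_-\preceq3I$. Since $\sum_qg_q(\theta^\pm)=k-\tr(V_0A_\pm)$ and $V_0\succeq I/3$,
\begin{equation}\label{eq:width}
\tr(A_--A_+)\le3\tr\{V_0(A_--A_+)\}\le3d\eta R.
\end{equation}

\emph{Step 4: brackets.} On a pair of cells, $W_S^{-1}$ lies between the two matrices
\[
\{V+\Psi'(\theta^\pm)\}^{-1}=A_\pm-A_\pm\Delta A_\pm+A_\pm\Delta\{V+\Psi'(\theta^\pm)\}^{-1}\Delta A_\pm.
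\]
The middle inverse lies between $0$ and $3I$, and $\Delta^2\preceq d\eta^2\sum_lE_l^2$. Hence $\underline A\preceq W_S^{-1}\preceq\overline A$, where
\[
\underline A=A_+-A_+\Delta A_+,\qquad \overline A=A_--A_-\Delta A_-+3d\eta^2\sum_lA_-E_l^2A_-.
\]
We have $|\tr\{\Delta(A_-^2-A_+^2)\}|\le6\|\Delta\|_2\tr(A_--A_+)$ and $\tr E_l^2\le t^2$. With \eqref{eq:width}, this gives $\tr(\overline A-\underline A)\le C\eta t^2$. It follows that
\[
|J(W_S^{-1}-I)|\le\max\{|J(\underline A-I)|,|J(\overline A-I)|\}+C\eta t^2.
\]
The matrices $\underline A-I$ and $\overline A-I$ are linear combinations, with bounded coefficients, of
\[
A_\pm-I,\qquad A_\pm E_lA_\pm,\qquad A_-E_l^2A_-.
\]
Each of these is nonrandom and has Frobenius norm at most $Ct$. For $A_\pm-I$, this holds because $\|V_0^{-1}-I\|_F\le Ct$, and $A_\pm-V_0^{-1}$ has rank at most $dR$ and spectral norm at most $3$. Over all cells there are at most $C_\eta$ such matrices. By \eqref{eq:J} and Markov's inequality, with probability at least $1-C_\eta/t^2$, $|J|\le\eta t^2$ at all of them. This proves the lemma.
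\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
Let $S\in\cC$ have eigenvalues $s_j$, and put $W_1=(2I+S)/3$ and $W_2=(I+2S)/3$. With $\phi(x)=\log x+1/x$,
\[
\ell(W_2)-\ell(W_1)=\sum_j\Big\{\phi\Big(\frac{1+2s_j}3\Big)-\phi\Big(\frac{2+s_j}3\Big)\Big\}+J(W_2^{-1}-I)-J(W_1^{-1}-I).
\]
As a function of $s\in[0,\infty)$, the summand is continuous and is positive for $s\ne1$. It is asymptotic to $(s-1)^2/6$ as $s\to1$ and tends to $\log2$ as $s\to\infty$. So the sum is at least $c_0D(I,S)^2$.

Apply Lemma~\ref{lem:max} with a small fixed $\eta$ and radius $2^jt$. Except with probability $C/(4^jt^2)$, no $S$ with $2^{j-1}t<D(I,S)\le2^jt$ defeats $I$. Summing over $j\ge1$ gives $P\{\pi(\Sigma^\circ)>t\}\le C/t^2$. If $\pi(\Sigma^\circ)\le t$, then $\pi(\hat W)<t+1$. One of $\hat W$ and $\Sigma^\circ$ defeats the other, so $D(\hat W,\Sigma^\circ)\le t+1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
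We use the discretization argument of \citet{lecam1986}. Standardize again by $\Sigma^\circ$. Every $A$ in the span of the $\Psi_q$ then satisfies $\|A\|_2\le C\rho^*\|A\|_F$. In particular, $\|\Psi^*-I\|_2\to0$.

Fix $t$, and let $\cN_t=\{S\in\cN:D(I,S)\le t\}$. The discrepancy $D\{I,I+x(S-I)\}$ increases with $x\in[0,1]$. If $\|S-I\|_2\ge1$, choose $x$ with $\|x(S-I)\|_2=1$. Then $D(I,S)\ge\|x(S-I)\|_F/3\ge c_0/\rho^*$, which exceeds $t$ for large $n$. So for large $n$, every $S\in\cN_t$ has $\|S-I\|_2<1$, and hence
\[
\|S-I\|_F\le3t,\qquad \|S-I\|_2\le Ct\rho^*\to0.
\]
For two such points, $1/4\le D(S,S')\le2\|S-S'\|_F$. They lie in a $d$-dimensional space, so the cardinality of $\cN_t$ is bounded in $n$.

Return to the original coordinates, and take any nonrandom sequence $W\in\cN_t$. The eigenvalues of $W^{-1}\Sigma^*$ tend to one uniformly, so Condition~\ref{c:work} holds. Write $\hat\theta_1(W)=y^TKB_WK^Ty$. The matrix $B_W$ minimizes $\|A\|_W=\|W^{1/2}AW^{1/2}\|_F$ over the affine space of symmetric $A$ with $\tr\{A\Sigma(v)\}=v_1$ for all $v$. The norms $\|\cdot\|_W$ and $\|\cdot\|_{\Sigma^*}$ agree up to a factor $1+o(1)$, so $\|B_W\|_{\Sigma^*}\le\{1+o(1)\}\|B_{\Sigma^*}\|_{\Sigma^*}$. By Pythagoras' theorem,
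\[
\|B_W-B_{\Sigma^*}\|_{\Sigma^*}^2=\|B_W\|_{\Sigma^*}^2-\|B_{\Sigma^*}\|_{\Sigma^*}^2=o(\|B_{\Sigma^*}\|_{\Sigma^*}^2).
\]
Both estimators are unbiased, so \eqref{eq:qf} gives $E\{\hat\theta_1(W)-\hat\theta_1(\Sigma^*)\}^2=o(\sigma_*^2)$. Together with Theorem~\ref{th:var} and Lemma~\ref{lem:equiv}, this shows that
\[
\frac{\hat\theta_1(W)-\hat\theta_1(\Sigma^*)}{\sigma_*},\qquad
\frac{\hat\sigma^2(W)}{\sigma_*^2}-1,\qquad
\Lambda(\theta_1^0;W)-\frac{\{\hat\theta_1(\Sigma^*)-\theta_1^0\}^2-\{\hat\theta_1(\Sigma^*)\}_-^2}{\sigma_*^2}
\]
all tend to zero in probability.

This holds for every sequence in $\cN_t$, whose cardinality is bounded. By a union bound, it holds for the maximum over $\cN_t$. By Proposition~\ref{prop:pilot}, $P(\hat W\notin\cN_t)\le C/(t-1)^2$ for $t\ge2$. Letting $t\to\infty$, it holds for $W=\hat W$. Theorem~\ref{th:var} applies to the nonrandom choice $W=\Sigma^*$, and the conclusions follow as in the proof of Theorem~\ref{th:fixed}.

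For Gaussian data and $W=\Sigma^*$, the restricted Fisher information is $\Xi/2$, and $\sigma_*^2=2\|B\|_F^2=2(\Xi^{-1})_{11}$. This is the Cram\'er--Rao bound. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
(i) The standardized linear combinations of $\hat\theta$ are the variables $2^{-1/2}\{w^TA(v)w-\tr A(v)\}$ with $\|A(v)\|_F=1$. If $A(v)$ has eigenvalues $\mu_s$, the characteristic function at $1$ has modulus $\prod_s(1+2\mu_s^2)^{-1/4}$. This equals
\[
e^{-1/2}\prod_s\{e^{2\mu_s^2}/(1+2\mu_s^2)\}^{1/4}.
\]
Every factor is at least one, and the product tends to one only if $\max_s|\mu_s|\to0$.

(ii) Along a subsequence there are unit vectors $v$ with $v^T\Xi v\le C$. For a small fixed $\eta>0$, let $\theta=\theta^*+\eta v_-$ and $\theta'=\theta^*+\eta v_+$, taking parts coordinatewise. Then $\|\theta'-\theta\|=\eta$. Give $X\beta$ the prior $N(0,tP)$, where $P=I-KK^T$. The two marginal laws of $y$ are centered Gaussian with covariances $H(\theta)+tP$ and $H(\theta')+tP$. As $t\to\infty$, $\{H(\theta)+tP\}^{-1}\to K\Sigma(\theta)^{-1}K^T$. So their Kullback--Leibler divergence tends to
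\[
\tfrac12\sum_j\{x_j-\log(1+x_j)\},
\]
where $x_j$ are the eigenvalues of $\eta\Sigma(\theta)^{-1}\Sigma(v)$. Since $\Sigma(\theta)\succeq c_0I$, we have $\sum_jx_j^2\le C\eta^2$, and the limit is at most $C\eta^2$. By Pinsker's inequality, no test separates $\theta$ from $\theta'$ with vanishing errors uniformly in $\beta$. A uniformly consistent estimator would provide such a test.

(iii) We use a contamination argument in the style of \citet{bahadur1956}. Let $d=1$, $n_i=1$ and $y_i=r_i$. Let $r_i$ be standard normal with probability $1-\eta/n$, and equal to $\pm an^{1/4}$ with a random sign otherwise. The fourth moment is at most $3+\eta a^4$, and the variance is $\theta_1^0=1+\eta a^2n^{-1/2}-\eta/n$. With probability tending to $e^{-\eta}$, no observation is contaminated. Given this event, the sample is standard normal, and Theorem~\ref{th:fixed}(i) applies with $h=\infty$ and $\delta=-\eta a^2/2^{1/2}$. The lower limit of the type 1 error is therefore at least
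\[
e^{-\eta}P\{(U+\delta)^2>c_\alpha(\infty)\}.
\]
This is arbitrarily close to one if $\eta$ is small and $\eta a^2$ is large. \qed

\end{document}
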